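# Compact Hankel operators with prescribed kernel and singular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kernel of a non-injective Hankel operator has the form $\theta H^2$, with $\theta$ inner. We determine which inner functions are compatible with a given decay $s_1\ge s_2\ge\dots\to0$ of the singular values. If $\theta$ is an infinite Blaschke product, every such sequence is realized exactly by a Hankel operator with kernel $\theta H^2$. For an arbitrary inner function, a Hankel operator with kernel $\theta H^2$ and singular values at most $s_n$ exists if and only if the singular measure of $\theta$ is a sum of measures satisfying an explicit entropy condition. If moreover $(s_n)$ is strictly decreasing and $\theta$ is not a finite Blaschke product, the $n$-th singular value can be made equal to $s_n$ on a set of indices of density one. In particular, the sharp threshold for a singular inner factor to occur is $\sum n^{-2}\log s_n>-\infty$. The same threshold governs the singular values of Volterra convolution operators.

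## 1. Introduction

Let $H^2$ be the Hardy space of the unit disc $\mathbb D$, and let $\Pi_-$ be the orthogonal projector of $L^2(\mathbb T)$ onto $(H^2)^\perp$. The Hankel operator of symbol $f\in L^\infty(\mathbb T)$ is
$$\Gamma_fh=\Pi_-(fh),\qquad h\in H^2 .$$
Its matrix is $(c_{n+p})_{n,p\ge0}$ with $c_n=\hat f(-n-1)$. We refer to Peller's book [P] for the basic theory. We denote the singular values by $\rho_1\ge\rho_2\ge\dots$, writing $\rho_n(f)$ or $\rho_n(\Gamma)$. Throughout, $s=(s_n)_{n\ge1}$ is a nonincreasing sequence of positive numbers tending to $0$.

Every such $s$ is the sequence of nonzero singular values of a compact Hankel operator. This belongs to the inverse spectral theory of Vasyunin and Treil [VT], [T], Ober [O], and Megretskii, Peller and Treil [MPT]. Gérard and Grellier [GG1], [GG2] parametrized all the solutions by means of a second spectrum; see [GPT] for noncompact operators.

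A Hankel operator has another basic invariant. By Beurling's theorem, its kernel is either $\{0\}$ or $\theta H^2$ for an inner function $\theta$. In the language of linear systems, $\theta$ records the poles. Theorem 4 of [GG1] decides from the spectral data whether the kernel is trivial, and computes the Taylor coefficients of $\theta$. It does not say which inner functions are obtained. This leads to the following problem: *given $\theta$ and $s$, is there a Hankel operator with kernel $\theta H^2$ and singular values $s$?*

For finite Blaschke products and finite lists the answer is always positive, by a recent theorem of Wunderlich [W, Theorem 3.7.18]. One cannot simply pass to the limit in this result, because singular values may disappear under weak convergence, as an example in [GG1] shows. Our first result overcomes this difficulty.

**Theorem 1.** *Let $\theta$ be an infinite Blaschke product. For every $s$ there exists a compact Hankel operator $\Gamma$ such that $\ker\Gamma=\theta H^2$ and $\rho_n(\Gamma)=s_n$ for all $n\ge1$.*

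Singular inner factors behave differently. Write $\theta=BS_\mu$, where $B$ is a Blaschke product, $\mu$ is a finite positive singular measure, and
$$S_\mu(z)=\exp\Big(-\int\frac{\xi+z}{\xi-z}\,d\mu(\xi)\Big).$$
The modulus of the angular derivative of $S_\mu$ is [AC]
$$|S_\mu'(\zeta)|=2\int\frac{d\mu(\xi)}{|\zeta-\xi|^2}\in[0,\infty],\qquad\zeta\in\mathbb T .$$
Let $m$ be normalized Lebesgue measure. We say that $\mu$ has *finite $s$-entropy* if there is a function $w>0$ on $\mathbb T$ such that
$$\log w\in L^1(\mathbb T),\qquad \int_{\{w>s_n\}}|S_\mu'|\,dm\le n\quad\text{for all }n\ge1. \tag{1}$$
Our main result is the following. It requires no regularity of $s$ or of $\theta$.

**Theorem 2.** *Let $\theta=BS_\mu$ be a nonconstant inner function. The following are equivalent.*

*(i) There is a Hankel operator $\Gamma$ with $\ker\Gamma=\theta H^2$ and $\rho_n(\Gamma)\le s_n$ for all $n$.*

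*(ii) The measure $\mu$ is a countable sum of measures of finite $s$-entropy.*

*If $s$ is strictly decreasing and $\theta$ is not a finite Blaschke product, they are also equivalent to:*

*(iii) There is a Hankel operator $\Gamma$ with $\ker\Gamma=\theta H^2$ and $\rho_n(\Gamma)=s_n$ for all $n$ in a set of density one.*

The Hankel operators vanishing on $\theta H^2$ are the operators $\Gamma_{\bar\theta\varphi}$ with $\varphi\in H^\infty$. Their nonzero singular values are those of $\varphi(M_\theta)$, where $M_\theta$ is the compressed shift on $K_\theta=H^2\ominus\theta H^2$. A semiclassical count suggests that about $\int_{\{|\varphi|>\tau\}}|\theta'|\,dm$ of them exceed $\tau$. Condition (1) combines this count with the integrability of $\log|\varphi|$. The count is only a motivation and is not used in the proofs.

The first consequence is an analogue of the Denjoy–Carleman theorem.

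**Corollary 1.** *If $\sum n^{-2}\log s_n=-\infty$, then (i) holds only for Blaschke products. If $\sum n^{-2}\log s_n>-\infty$, then (i) holds whenever $\mu$ is purely atomic. In particular:*

*(a) An inner function is the kernel function of Hankel operators with every prescribed sequence $s$ of singular values if and only if it is an infinite Blaschke product.*

*(b) There is a nonzero operator on $L^2(0,1)$ which commutes with $x\mapsto\int_0^tx$ and has singular values at most $s_n$ if and only if $\sum n^{-2}\log s_n>-\infty$.*

For slowly decaying sequences, the criterion depends only on a carrier of $\mu$.

**Corollary 2.** *Condition (ii) holds if $\mu$ is carried by a countable union of closed sets $E$ of measure zero such that*
$$\int_{\mathbb T}\log s_{\lceil1/\operatorname{dist}(\zeta,E)\rceil}\,dm(\zeta)>-\infty. \tag{2}$$
*The converse is true if $s_{n^2}\ge s_n^A$ for some $A$ and all large $n$.*

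Finally, associate with $f$ the analytic symbol $u=\bar z\,\overline{\Pi_-f}$ used in [GG1]. By the Adamyan–Arov–Krein theorem [AAK], the numbers $\rho_n(f)$ are the errors of best rational approximation of $u$ in $BMOA$.

**Corollary 3.** *The functions $u\in K_\theta\cap BMOA$ for which $\rho_n=O(s_n)$ are dense in $K_\theta$ if and only if (ii) holds.*

Let us compare these statements with earlier work. For $s_n=n^{-\alpha}$, the sets (2) are the Beurling–Carleson sets of the Korenblum–Roberts cyclicity theorem [K], [R]. Dyakonov and Khavinson [DK] and Limani and Malman [LM] showed that these sets govern the existence and the density of smooth functions in $K_\theta$. Limani [L] treated other moduli of continuity. Those results concern smoothness, whereas singular values measure a nonlinear approximation in which the poles are free. On the existence of compact functions of a contraction, see [KZ] and its references. The term entropy is borrowed from the study of inner functions with $\log|\theta'|\in L^1$; see [I].

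One question remains open. When $\mu\ne0$, we do not know whether the exceptional set in (iii) can always be taken empty.

The paper is organized as follows. Section 2 translates (1) into a covering condition and provides two estimates. Theorem 1 is proved in Section 3 by a degree argument. Theorem 2 is proved in Section 4, and the corollaries in Section 5. The appendix contains a variant of Wolff's ideal theorem.

## 2. Preliminary results

We write $|E|=m(E)$ and $b_a(z)=(z-a)/(1-\bar az)$. We denote by $P_\mu$ the Poisson integral, so that $|S_\mu|=e^{-P_\mu}$. The letters $c,C$ denote positive constants. All our statements are unchanged if $s$ is multiplied by a constant, so we assume $s_1\le1$.

### 2.1. Hankel operators

Nehari's theorem states that every bounded Hankel operator has a bounded symbol, and that $\|\Gamma_f\|=\operatorname{dist}(f,H^\infty)$. The kernel of $\Gamma_{\bar\theta\varphi}$ equals $\theta H^2$ exactly when $\varphi$ and $\theta$ are coprime, that is, have no nonconstant common inner divisor.

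Let $\mathfrak n(\tau,f)$ be the number of singular values of $\Gamma_f$ larger than $\tau$. If $g\in H^\infty$, $\|g\|_\infty\le1$, and $B$ is a finite Blaschke product, then
$$\mathfrak n(\tau,fg)\le\mathfrak n(\tau,f),\qquad \mathfrak n(\tau,f)\le\deg B+\mathfrak n(\tau,fB). \tag{3}$$
We also use Ky Fan's inequality $\mathfrak n(\sum\tau_i,\sum f_i)\le\sum\mathfrak n(\tau_i,f_i)$. The theorem of [AAK], combined with Kronecker's theorem, gives for every $n$ a Blaschke product $B$ with
$$\deg B\le n,\qquad\|\Gamma_{fB}\|\le\rho_{n+1}(f). \tag{4}$$

Suppose that $\theta=\prod\theta_i$ with pairwise coprime inner factors, that $\ker\Gamma_{f_i}=\theta_iH^2$, and that $\sum\|f_i\|_\infty<\infty$. Then
$$\ker\Gamma_{\sum f_i}=\theta H^2. \tag{5}$$
Indeed, modulo $\theta_i$, the function $\theta\sum_jf_j$ equals $(\theta/\theta_i)(\theta_if_i)$, which is coprime to $\theta_i$.

### 2.2. A covering condition

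Set
$$y_k=2^k,\qquad N_k=\min\{n:\ s_n\le e^{-y_k}\}.$$
A singular measure $\mu$ *satisfies* (C) if, for all large $k$, it is carried by the union of a countable family $\mathcal I_k$ of arcs, and
$$\sum_{I\in\mathcal I_k}\frac{\mu(I)}{|I|}\le CN_k,\qquad\sum_ky_k\sum_{I\in\mathcal I_k}|I|<\infty. \tag{C}$$
This property passes to every measure dominated by a multiple of $\mu$.

For a set $U$ with $|U|\le1/4$, let $\mathcal D(U)$ be the family of maximal dyadic arcs $I$ such that $|I\cap U|>|I|/4$. These arcs are disjoint, have total length at most $4|U|$, and satisfy $|I\cap U|\le|I|/2$. Recall also that $\mu(I)/|I|\to\infty$ as the dyadic arc $I$ shrinks to $x$, for $\mu$-almost every $x$.

**Lemma 1.** *Condition (ii) holds if and only if $\mu$ is a countable sum of mutually singular measures satisfying* (C).

*Proof.* Suppose first that $\mu$ satisfies (1), and let $U_k=\{w\le e^{-y_k}\}$. Then $\sum y_k|U_k|<\infty$ and $\int_{\mathbb T\setminus U_k}|S_\mu'|\,dm\le N_k$. Since $|S'_\mu|\ge c\mu(I)/|I|^2$ on any arc $I$, we have
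$$\frac{\mu(I)}{|I|}\le C\int_{I\setminus U_k}|S'_\mu|\,dm\qquad\text{whenever }|I\cap U_k|\le|I|/2 .$$
Hence, for large $k$, the families $\mathcal I_k=\mathcal D(U_k)$ satisfy the two bounds in (C). If $x$ lies in no arc of $\mathcal I_k$, the last inequality applies to all dyadic arcs containing $x$, so their densities tend to $0$. Such points form a $\mu$-null set. Thus $\mu$ satisfies (C).

Now let $\mu=\sum h_i\mu$, where each $h_i\mu$ has finite $s$-entropy. The sets $\{h_i>1/j\}$ cover $\mu$-almost all of $\mathbb T$, and the restriction of $\mu$ to each of them satisfies (C). Making these sets disjoint gives the required decomposition.

Conversely, let $\mu$ satisfy (C) for $k\ge k_0$, and let $V_k$ be the union of the tripled arcs $3I$, $I\in\mathcal I_k$. Then
$$\int_{\mathbb T\setminus V_k}|S'_\mu|\,dm\le C\sum_{I\in\mathcal I_k}\frac{\mu(I)}{|I|}\le C_1N_k .$$
Put $\log w=-y_{k_0}-\sum_{k\ge k_0}y_{k+1}\mathbf 1_{V_k}$, which is integrable. If $s_n>e^{-y_{k_0}}$, the set $\{w>s_n\}$ is empty. If $e^{-y_{k+1}}<s_n\le e^{-y_k}$ with $k\ge k_0$, this set avoids $V_k$, and $N_k\le n$. So $\mu/M$ satisfies (1) for any integer $M\ge C_1$, and $\mu$ is the sum of $M$ copies of it. ∎

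### 2.3. Two estimates

**Lemma 2.** *Let $\mu\le\sum\mu_j$, where $\mu_j$ is carried by an arc $J_j$. Put $d_j=\|\mu_j\|/|J_j|$, and assume that $\sum d_j$ and $\sum|J_j|$ are finite. There exist a Blaschke product $B$ of degree at most $\sum d_j$ and a function $g\ge0$ with $\int g\,dm\le C\sum|J_j|$ such that*
$$\min(P_\mu,y)\le C\Big(\log\frac1{|B|}+yP_g\Big)\quad\text{in }\mathbb D,\qquad y\ge1 .$$
*The constant $C$ is absolute.*

*Proof.* Let $\zeta_j$ be the center of $J_j$ and $z_j=(1-|J_j|)\zeta_j$. Define
$$B=\prod_j b_{z_j}^{\lfloor d_j\rfloor},\qquad g=\sum_j\mathbf 1_{\{\zeta:\ |\zeta-\zeta_j|\le30|J_j|\}} .$$
If $|z-\zeta_j|\le10|J_j|$ for some $j$, then $P_g(z)\ge c$ and we are done.

Otherwise, put $\kappa_j=|J_j|(1-|z|^2)/|z-\zeta_j|^2$. Then $P_{\mu_j}(z)\le Cd_j\kappa_j$. Moreover
$$\kappa_j\le CP_{\mathbf 1_{J_j}}(z),\qquad \kappa_j\le C(1-|b_{z_j}(z)|^2)\le 2C\log\frac1{|b_{z_j}(z)|}.$$
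It remains to use $d_j\le\lfloor d_j\rfloor+1$ and to sum over $j$. ∎

The next lemma turns a pointwise bound into an operator bound. It is a variant of Wolff's ideal theorem [G, Chapter VIII], and is proved in the appendix by Wolff's method.

**Lemma 3.** *Let $\theta$ be inner and $0<\varepsilon\le1$. If $F$ is holomorphic and $|F|\le\max(|\theta|,\varepsilon)$ in $\mathbb D$, then $\|\Gamma_{\bar\theta F^5}\|\le C\varepsilon^2$, with $C$ absolute.*

## 3. Proof of Theorem 1

We pass to the half-plane $\mathbb C_+=\{\operatorname{Re}p>0\}$ by a Möbius map, chosen so that the zeros of $\theta$ accumulate at a finite point $i\omega$. We identify $H^2(\mathbb C_+)$ with $L^2(\mathbb R_+)$ by the Laplace transform $x\mapsto\hat x$. Up to unitary operators, Hankel operators then become the operators with integral kernel $h(t+t')$; see [P, Chapter 1].

### 3.1. A family of finite rank operators

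The following matrices are a form of the balanced realizations used in [O], [T], [MPT]. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a list of positive numbers, and let $\Sigma=\operatorname{diag}(\sigma)$. For $\lambda\in\mathbb C^n$, put $\beta_j=(2\max(\operatorname{Re}\lambda_j,0))^{1/2}$ and define $A=A_\sigma(\lambda)$ by
$$A_{jj}=\lambda_j,\qquad A_{jk}=\kappa_{jk}\beta_j\beta_k\quad(j\ne k).$$
Here $\kappa_{jk}=\sigma_k/(\sigma_j+\sigma_k)$ if $\sigma_j\ne\sigma_k$. If $\sigma_j=\sigma_k$, we take $\kappa_{jk}=1$ for $j<k$ and $\kappa_{jk}=0$ for $j>k$. The characteristic polynomial
$$\chi_\sigma(\lambda)=\det(p-A)$$
defines a continuous map from $\mathbb C^n$ to the space of monic polynomials of degree $n$, which we identify with $\mathbb C^n$.

**Lemma 4.** *If $\lambda\in\mathbb C_+^n$, then the eigenvalues of $A$ lie in $\mathbb C_+$. The Hankel operator $\Gamma_\sigma(\lambda)$ defined by $h(t)=(e^{-tA}\beta\,|\,\Sigma\beta)$ has nonzero singular values $\sigma_1,\dots,\sigma_n$. Its kernel is generated by the Blaschke product whose zeros are the roots of $\chi_\sigma(\lambda)$.*

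*Proof.* Comparing entries gives
$$A+A^*=\beta\beta^*,\qquad\Sigma^2A+A^*\Sigma^2=(\Sigma\beta)(\Sigma\beta)^*. \tag{6}$$
So the eigenvalues have nonnegative real part.

Suppose that $E=\ker(A-i\alpha)\ne\{0\}$ with $\alpha$ real. By the first identity, $E\perp\beta$ and $E=\ker(A^*+i\alpha)$. By the second, $E\perp\Sigma\beta$ and $\Sigma^2E\subset E$. Hence $E$ contains an eigenvector of $\Sigma$, supported on a set of indices on which $\sigma_j$ is constant. The corresponding principal submatrix of $A$ then has the eigenvalue $i\alpha$. This is impossible, since that submatrix is triangular with diagonal entries in $\mathbb C_+$.

Now $\Gamma_\sigma(\lambda)=\mathcal O\mathcal C$, where $\mathcal Cx=\hat x(A)\beta$ and $(\mathcal Ov)(t)=(e^{-tA}v\,|\,\Sigma\beta)$. The Lyapunov equations (6) give $\mathcal C\mathcal C^*=I$ and $\mathcal O^*\mathcal O=\Sigma^2$, which identifies the singular values. They also show that $\beta$ is cyclic for $A$ and that the kernel is $\{x:\hat x(A)=0\}$. ∎

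### 3.2. Adding one zero and one singular value

Let $q$ be a monic polynomial of degree $n$ with roots in $\mathbb C_+$. We call $(\sigma,q,U)$ *admissible* if $U$ is a relatively compact open subset of $\mathbb C_+^n$, if $\chi_\sigma\ne q$ on $\partial U$, and if the Brouwer degree $\deg(\chi_\sigma,U,q)$ is nonzero. In that case the set
$$\mathcal X(\sigma,q,U)=\{\Gamma_\sigma(\lambda):\ \lambda\in U,\ \chi_\sigma(\lambda)=q\}$$
is nonempty and compact. For $n=1$, every pair $(\sigma,q)$ admits such a set $U$.

**Lemma 5.** *Let $(\sigma,q,U)$ be admissible, and let $\mathcal V$ be a neighborhood of $\mathcal X(\sigma,q,U)$ in the weak operator topology. In each of the following cases there is an admissible triple $((\sigma,\tau),(p-a)q,U')$ whose set $\mathcal X$ lies in $\mathcal V$:*

*(a) $a\in\mathbb C_+$ is given, and $\tau>0$ is small enough;*

*(b) $\tau>0$ is given, and $a\in\mathbb C_+$ is close enough to $i\omega$.*

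*Proof.* Consider the map $\chi^0(\lambda,\lambda')=(p-\lambda')\chi_\sigma(\lambda)$. Let $a\in\mathbb C$, and let $V$ be a disc around $a$ whose closure contains no root of $q$ other than possibly $a$. The solutions of $\chi^0=(p-a)q$ in $\overline U\times\overline V$ are given by $\lambda'=a$ and $\chi_\sigma(\lambda)=q$. The map $(Q,\lambda')\mapsto(p-\lambda')Q$ is holomorphic with finite fibres, so its local indices are positive. The composition formula for the degree therefore gives
$$\deg(\chi^0,U\times V,(p-a)q)\ne0. \tag{7}$$

(a) Take $\overline V\subset\mathbb C_+$. As $\tau\to0$, the matrix $A_{(\sigma,\tau)}$ tends to a block triangular matrix with diagonal blocks $A_\sigma(\lambda)$ and $\lambda'$. Thus $\chi_{(\sigma,\tau)}\to\chi^0$ uniformly on $\overline U\times\overline V$. By (7), the set $U'=U\times V$ is suitable for small $\tau$.

(b) Let $V$ be a disc around $i\omega$. On $\{\operatorname{Re}\lambda'\le0\}$ we have $\chi_{(\sigma,\tau)}=\chi^0$. On $\overline U\times\mathbb C_+$, all roots of $\chi_{(\sigma,\tau)}$ lie in $\mathbb C_+$, by Lemma 4. Consequently, if $a\in V$ and $\operatorname{Re}a\le0$, the solutions of $\chi_{(\sigma,\tau)}=(p-a)q$ in $\overline U\times\overline V$ are again given by $\lambda'=a$ and $\chi_\sigma(\lambda)=q$.

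In particular, there is no solution on the boundary when $a=i\omega$. So the degree on $U\times V$ is defined and constant for $a$ near $i\omega$. For $\operatorname{Re}a<0$ it is nonzero, by excision and (7). For $\operatorname{Re}a>0$ all solutions satisfy $\operatorname{Re}\lambda'>0$, and excision provides $U'$.

In both cases, as $\tau\to0$ or $a\to i\omega$, the solutions $(\lambda,\lambda')$ accumulate only at points where $\lambda\in U$ and $\chi_\sigma(\lambda)=q$. Along a convergent sequence of solutions, the function $h$ converges locally uniformly to that of $\Gamma_\sigma(\lambda)$. In case (a) this follows from the block triangular limit, and in case (b) from $\beta_{n+1}\to0$. The operator norms are bounded, so the operators converge weakly. This gives the inclusion in $\mathcal V$. ∎

### 3.3. Passing to the limit

Let $\mathcal B$ be the set of Hankel operators of norm at most $s_1$ which vanish on $\theta H^2$. It is compact and metrizable in the weak operator topology. Each $\rho_j$ is lower semicontinuous on $\mathcal B$, being the supremum of the least singular values of the $j\times j$ compressions.

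List the zeros of $\theta$ with multiplicity. Start from the first zero and from $s_1$, and apply the two parts of Lemma 5 alternately.

- In (a), let $a$ be the first unused zero, and let $\tau$ be a sufficiently remote unused term of $s$.
- In (b), let $\tau$ be the first unused term of $s$, and let $a$ be an unused zero sufficiently close to $i\omega$.

Every zero and every term is eventually used. We obtain compact sets $\mathcal X_n\subset\mathcal B$. Along the way we choose open sets $\mathcal V_n\supset\mathcal X_n$ of $\mathcal B$, with $\overline{\mathcal V_{n+1}}\subset\mathcal V_n$, such that every $\Gamma\in\mathcal V_n$ has the following two properties.

1. For $j\le n$, we have $\rho_j(\Gamma)>\sigma_j^{(n)}-1/n$, where $\sigma^{(n)}_j$ is the $j$-th largest term used so far.
2. If all copies of a zero $a$ have been used, then $\Gamma$ does not vanish on $\theta_aH^2$. Here $\theta_a$ is $\theta$ with one factor at $a$ removed.

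This is possible because both properties are open and hold on $\mathcal X_n$, and because Lemma 5 places $\mathcal X_{n+1}$ inside $\mathcal V_n$.

Let $\Gamma$ be a weak limit point of a sequence $\Gamma_n\in\mathcal X_n$. Since $\rho_j(\Gamma_n)\le s_j$, we have $\rho_j(\Gamma)\le s_j$. Since $\Gamma$ belongs to every $\mathcal V_n$, property 1 gives equality. The kernel of $\Gamma$ is generated by a divisor of $\theta$, which divides no $\theta_a$ by property 2. So this kernel is $\theta H^2$. ∎

## 4. Proof of Theorem 2

### 4.1. Necessity of the entropy condition

Each of (i) and (iii) implies that $\rho_{2n}(\Gamma)\le s_n$ for large $n$. In case (iii), this is because $[n,2n]$ meets the set of density one. By Lemma 1 and an exhaustion argument, the implications (i)⇒(ii) and (iii)⇒(ii) reduce to the following statement.

**Proposition 1.** *Assume that $\ker\Gamma_f=\theta H^2$ and that $\rho_{2n}(f)\le s_n$ for large $n$. Then every Borel set of positive $\mu$-measure has a subset of positive $\mu$-measure on which the restriction of $\mu$ satisfies* (C).

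*Proof.* **Step 1: an inequality between potentials.** Write $f=\bar\theta\varphi$. We may assume $\|\varphi\|_\infty\le1$. For large $k$, (4) and Nehari's theorem give a Blaschke product $B_k$ of degree at most $2N_k$ such that
$$\varphi B_k=\theta g+\psi,\qquad\|\psi\|_\infty\le e^{-y_k},\qquad\|g\|_\infty\le2,$$
with $g,\psi\in H^\infty$. Hence
$$\min(P_\mu,y_k)\le\log3+\log\frac1{|\varphi|}+\log\frac1{|B_k|}\quad\text{in }\mathbb D. \tag{8}$$
Average (8) over the circle $\{|b_z|=1/2\}$, using harmonic measure at $z$. By Harnack's inequality, the left side is at least $\frac13\min(P_\mu(z),y_k)$. Harmonic terms are unchanged. The mean of $\log(1/|b_a|)$ is
$$\log\frac1{\max(|b_a(z)|,1/2)}\le C\,\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}.$$

Take $z=(1-h)\zeta$ with $\zeta\in\mathbb T$ and $0<h\le1$. For $|a|\le1$, the quantity $|1-\bar az|$ is comparable to $h+|\zeta-a|$. Recall also that $|B_k'(\zeta)|=\sum(1-|a|^2)/|\zeta-a|^2$, where the sum runs over the zeros of $B_k$. We obtain
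$$\min(u(\zeta,h),y_k)\le v(\zeta,h)+Ch|B_k'(\zeta)|, \tag{9}$$
where
$$u(\zeta,h)=\int\frac{h\,d\mu(a)}{(h+|\zeta-a|)^2},\qquad v(\zeta,h)=\int\frac{h\,d\nu(a)}{(h+|\zeta-a|)^2}.$$
Here $\nu$ is a constant multiple of the finite measure
$$(1-\log|\varphi|)\,m+\mu_\varphi+\sum_{\varphi(a)=0}(1-|a|^2)\delta_a$$
on $\overline{\mathbb D}$, and $\mu_\varphi$ is the singular measure of $\varphi$. Since $\varphi$ and $\theta$ are coprime, $\nu\perp\mu$. Note that $u(\zeta,h)/h$ is nonincreasing in $h$, and that for every arc $I$
$$u(\zeta,h)\ge c_0\,h\,\frac{\mu(I)}{|I|^2},\qquad\zeta\in I,\quad h\le|I|. \tag{10}$$

**Step 2: exceptional sets.** For $\mu$-almost every $x$, the differentiation theorem gives $\nu(D(x,r))/\mu(D(x,r))\to0$ as $r\to0$, and we also have $u(x,h)\to\infty$ as $h\to0$. We have
$$v(x,h)=2h\int_0^\infty\frac{\nu(D(x,r))}{(h+r)^3}\,dr,$$
and similarly for $u$. It follows that $v(x,h)/u(x,h)\to0$. By Egorov's theorem, the given Borel set contains a compact set $E$, with $|E|=0$ and $\mu(E)>0$, on which this convergence is uniform. Hence there is $h_0>0$ such that
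$$v(\zeta,h)\le\tfrac1{16}u(\zeta,h)\qquad\text{if }h\le h_0\text{ and }\operatorname{dist}(\zeta,E)\le60h. \tag{11}$$

Partition $\mathbb T\setminus E$ into Whitney arcs, namely the maximal dyadic arcs $W$ with $\operatorname{dist}(W,E)\ge20|W|$. Every point of $W$ lies within $60|W|$ of $E$. The sets $W^*=\{a\in\overline{\mathbb D}:\operatorname{dist}(a,W)\le|W|\}$ have bounded overlap.

Let $v_W$ be defined like $v$, with $\nu$ restricted to $W^*$. If $\zeta\in W$ and $h\le|W|\le h_0$, then (11) and the monotonicity of $u/h$ give
$$v(\zeta,h)\le v_W(\zeta,h)+\frac{4h}{|W|}\,v(\zeta,|W|)\le v_W(\zeta,h)+\tfrac14u(\zeta,h). \tag{12}$$
The weak type maximal inequality gives
$$\big|\{\zeta:\ \sup_hv_W(\zeta,h)>y/4\}\big|\le C_0\,\nu(W^*)/y .$$
Let $U_k$ be the union of the Whitney arcs for which $2C_0\nu(W^*)>y_k|W|$. Summing a geometric series for each $W$, we get
$$\sum_ky_k|U_k|\le4C_0\sum_W\nu(W^*)<\infty. \tag{13}$$

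**Step 3: counting zeros.** We claim that, if a dyadic arc $I$ meets $E$ and satisfies
$$|I|\le h_0,\qquad|I\cap U_k|\le|I|/2,\qquad c_0\mu(I)\ge y_k|I|,$$
then
$$\frac{\mu(I)}{|I|}\le C\int_I|B_k'|\,dm. \tag{14}$$

The set $I\setminus E$ is a union of Whitney arcs. Those not contained in $U_k$ fill at least half of $I$. On at least half of each such arc $W$, we have $\sup_hv_W(\zeta,h)\le y_k/4$.

Almost every such point $\zeta$ also satisfies $u(\zeta,h)\to0$ as $h\to0$, because $\mu$ is singular. On the other hand, $u(\zeta,|I|)\ge y_k$ by (10). Choose $h\le|I|$ such that $u(\zeta,h)=y_k$. Then $v(\zeta,h)\le y_k/2$, by (11) if $h\ge|W|$ and by (12) otherwise. Now (9) and (10) yield
$$Ch|B_k'(\zeta)|\ge\tfrac12u(\zeta,h)\ge\tfrac{c_0}2\,h\,\frac{\mu(I)}{|I|^2}.$$
Dividing by $h$ and integrating over these points, which fill at least a quarter of $I$, proves (14).

**Step 4: the covers.** For large $k$, the arcs of $\mathcal D(U_k)$ are shorter than $h_0$. They cover $\mu$-almost all of $E$. Indeed, suppose that $x\in E$ is not covered and that $\mu(I)/|I|\to\infty$ as $I$ shrinks to $x$. Then (14) applies to all small dyadic arcs containing $x$, which is absurd because its right side tends to $0$.

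Let $\mathcal I_k$ consist of those arcs of $\mathcal D(U_k)$ which meet $E$ and satisfy $c_0\mu(I)\ge y_k|I|$. By (14),
$$\sum_{I\in\mathcal I_k}\frac{\mu(I)}{|I|}\le C\int_{\mathbb T}|B_k'|\,dm\le2CN_k .$$
The part of $E$ not covered by $\mathcal I_k$ has $\mu$-measure at most $4y_k|U_k|/c_0$, and these numbers are summable by (13). So, for large $j$, the set of points of $E$ covered by $\mathcal I_k$ for all $k\ge j$ has positive $\mu$-measure. The restriction of $\mu$ to this set satisfies (C). ∎

### 4.2. Sufficiency

We prove slightly more than (i). Let $\mathcal N$ be the set of $f\in L^\infty$ such that $\mathfrak n(\delta s_n,f)=o(n)$ for every $\delta>0$. If $f\in\mathcal N$, then $\rho_n(f)\le s_n$ for large $n$, so a small multiple of $f$ satisfies this bound for all $n$.

**Proposition 2.** *If (ii) holds, there is $f\in\mathcal N$ with $\ker\Gamma_f=\theta H^2$.*

*Proof.* Assume first that $\theta=S_\mu$ and that $\mu$ satisfies (C). Choose $\lambda_k\ge1$, tending to infinity, such that
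$$\sum_k\lambda_ky_k\sum_{I\in\mathcal I_k}|I|<\infty .$$
For large $k$, apply Lemma 2 to the restrictions of $\mu$ to the arcs $I\in\mathcal I_k$, regarded as carried by the dilated arcs $\lambda_kI$. We obtain Blaschke products $B_k$ with $\deg B_k\le CN_k/\lambda_k$, and functions $g_k$ such that $g=\sum y_kg_k$ is integrable.

Let $\varphi_0$ be the outer function of modulus $e^{-g}$. For a sufficiently large fixed integer $M$, Lemma 2 gives
$$|\varphi_0B_k|^M\le\max(|S_\mu|,e^{-2y_k})\quad\text{in }\mathbb D .$$
Put $f=\overline{S_\mu}\,\varphi_0^{5M}$. By Lemma 3 and (3),
$$\mathfrak n(Ce^{-4y_k},f)\le5M\deg B_k=o(N_k).$$
If $e^{-2y_k}<s_n\le e^{-y_k}$, then $N_k\le n$, and $Ce^{-4y_k}\le\delta s_n$ once $k$ is large. Thus $f\in\mathcal N$. The kernel of $\Gamma_f$ is $S_\mu H^2$ because $\varphi_0$ is outer.

In general, Lemma 1 allows us to write $\theta=\prod\theta_i$ with pairwise coprime factors, each of which is either of the above type or a finite Blaschke product. For each $i$ there is $f_i\in\mathcal N$ with $\ker\Gamma_{f_i}=\theta_iH^2$; for a finite Blaschke product, take $f_i=\bar\theta_i$. After multiplying $f_i$ by a small positive constant, we may assume that
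$$\|f_i\|_\infty\le2^{-i},\qquad\mathfrak n(4^{-i}s_n,f_i)\le2^{-i}n\quad\text{for all }n .$$
Let $f=\sum f_i$. Then $\mathfrak n(\delta s_n,f)\le\sum_i\mathfrak n(2^{-i}\delta s_n,f_i)$, which is $o(n)$ by dominated convergence. The kernel is given by (5). ∎

### 4.3. Placing the singular values

It remains to prove (ii)⇒(iii). By Theorem 1 we may assume $\mu\ne0$. Write $S=S_\mu$. Proposition 2 gives $f_B,f_S\in\mathcal N$ whose Hankel operators have kernels $BH^2$ and $SH^2$, with $f_B=0$ if $B$ is constant. We may assume that $f_S=\bar S\varphi$ with $\|\varphi\|_\infty\le1$.

Since $\varphi/S$ is unbounded, there is a sequence of points $z$ tending to $\mathbb T$ along which $\varepsilon_z:=S(z)/\varphi(z)\to0$. For these points, set
$$g_z=\bar b_z(1-\varepsilon_zf_S)=\bar S\,\frac{S-\varepsilon_z\varphi}{b_z}.$$
The last fraction belongs to $H^\infty$, so $G_z=\Gamma_{g_z}$ vanishes on $SH^2$. Moreover $\|G_z-R_z\|\le|\varepsilon_z|$, where
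$$R_z=\Gamma_{\bar b_z}=(\,\cdot\,|\,e_z)\,e_z' .$$
Here $e_z$ is the normalized Szegő kernel and $e'_z=\bar b_ze_z$. Both are unit vectors tending weakly to $0$ as $|z|\to1$.

**The induction.** We construct increasing sets $\mathcal A_n\subset\{1,\dots,n\}$, points $z_k$ for $k\in\mathcal A_n$, and vectors $t^{(n)}\in\mathbb R^{\mathcal A_n}$. Put
$$\Gamma_n(t)=\Gamma_{f_B+f_S}+\sum_{k\in\mathcal A_n}t_kG_{z_k}.$$
We require the following properties at $t=t^{(n)}$:

- $\rho_n\ge s_n$;
- for $k\in\mathcal A_n$, the singular value $\rho_k$ is simple and equal to $s_k$;
- the matrix $(\partial\rho_k/\partial t_j)_{j,k\in\mathcal A_n}$ is invertible.

Start with $\mathcal A_0=\emptyset$. If $\rho_n(\Gamma_{n-1}(t^{(n-1)}))\ge s_n$, change nothing at step $n$. Otherwise, add $n$ to the set. For the operator $\Gamma_{n-1}(t^{(n-1)})$ we then have $\rho_n<s_n<\rho_{n-1}$, the second inequality being void for $n=1$.

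Let $P_z$ and $P'_z$ be the projectors onto $e_z^\perp$ and $(e'_z)^\perp$. For every compact operator $K$ we have $\|P'_zKP_z-K\|\to0$ along our sequence. Therefore the coefficients of the two affine families
$$\Gamma_{n-1}(t)+t_nG_z\qquad\text{and}\qquad P'_z\Gamma_{n-1}(t)P_z+t_nR_z$$
differ by $o(1)$ in norm. The second family is an orthogonal sum, whose singular values are $|t_n|$ and those of $P'_z\Gamma_{n-1}(t)P_z$.

A simple nonzero singular value depends smoothly on the operator, with bounds controlled by the norm and the spectral gap. Hence, on a fixed neighborhood of $(t^{(n-1)},s_n)$, the map $(t,t_n)\mapsto(\rho_k)_{k\in\mathcal A_n}$ of the first family converges in $C^1$ to
$$(t,t_n)\mapsto\big((\rho_k(\Gamma_{n-1}(t)))_{k\in\mathcal A_{n-1}},\ t_n\big).$$
The inverse function theorem provides $t^{(n)}$ when $z=z_n$ is far enough in the sequence.

Writing $\varepsilon_n=\varepsilon_{z_n}$, we may require in addition that
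$$|t^{(n)}-(t^{(n-1)},s_n)|_\infty\le2^{-n}s_n,\qquad|\varepsilon_n|\le2^{-n-3}s_{n^2},$$
and that, for all $j\in\mathcal A_{n-1}$,
$$1-|z_n|\le\frac{1-|z_j|}{100},\qquad|(e_{z_j}|e_{z_n})|+|(e'_{z_j}|e'_{z_n})|\le4^{-n}.$$
Then $|t_k^{(n)}|\le2s_k$, and $t_k^{(n)}$ has a limit $t_k$. The last condition gives $\|\sum a_kR_{z_k}\|\le2\sup|a_k|$. So $\Gamma_n(t^{(n)})$ converges in norm to a Hankel operator $\Gamma$, and $\rho_k(\Gamma)=s_k$ for every $k\in\mathcal A=\bigcup\mathcal A_n$.

**The set $\mathcal A$ has density one.** Let $n\notin\mathcal A$. Then $\Gamma_{n-1}(t^{(n-1)})$ has at least $n$ singular values larger than $3s_n/4$. Its symbol is
$$\sum_kt_k^{(n-1)}\bar b_{z_k}+f_B+f_S\Big(1-\sum_kt_k^{(n-1)}\varepsilon_k\bar b_{z_k}\Big).$$
The first sum gives an operator of rank at most $\#\mathcal A_n$. In the last sum, the terms with $k>\sqrt n$ have total norm at most $s_n/4$. After these terms are removed, multiplication by a Blaschke product of degree at most $\sqrt n$ turns the parenthesis into an $H^\infty$ function of norm at most $2$. By (3) and Ky Fan's inequality,
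$$n\le\#\mathcal A_n+\sqrt n+\mathfrak n(s_n/4,f_B)+\mathfrak n(s_n/8,f_S)=\#\mathcal A_n+o(n).$$
This holds for every $n\notin\mathcal A$, so the complement of $\mathcal A$ has density zero.

**The kernel.** The operator $\Gamma-\Gamma_{f_B}$ vanishes on $SH^2$, so it equals $\Gamma_{\bar S\varphi_1}$ for some $\varphi_1\in H^\infty$. Let $\Lambda$ be the Blaschke product with zeros $z_k$, $k\in\mathcal A$. Every $R_{z_k}$ vanishes on $\Lambda H^2$. Therefore
$$\varphi_1\Lambda\equiv\varphi\psi\pmod{SH^\infty},\qquad\psi=\Lambda\Big(1-\sum_k\frac{t_k\varepsilon_k}{b_{z_k}}\Big)\in H^\infty .$$
On the circles of radii $r_j=1-(1-|z_j|)/10$, all the $|b_{z_k}|$ are at least $1/2$. Hence $|\psi/\Lambda-1|\le1/2$ on these circles. Since $\Lambda$ is a Blaschke product, bounded convergence gives
$$\int\log|\psi(r_j\zeta)|\,dm\longrightarrow\int\log|\psi|\,dm .$$
Thus $\psi$ has no singular factor. It follows that $\varphi_1$ is coprime to $S$, and (5) gives $\ker\Gamma=\theta H^2$. This completes the proof of Theorem 2. ∎

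## 5. Proof of the corollaries

*Corollary 1.* Since $N_k\le n$ is equivalent to $y_k\le\log(1/s_n)$, the series $\sum n^{-2}\log(1/s_n)$ and $\sum y_k/N_k$ converge or diverge together. If $\mu\ne0$ satisfies (C), then
$$\|\mu\|\le\sum_{I\in\mathcal I_k}\frac{\mu(I)}{|I|}\cdot\sum_{I\in\mathcal I_k}|I|\le CN_k\sum_{I\in\mathcal I_k}|I|,$$
so $\sum y_k/N_k<\infty$. Conversely, if this series converges, a point mass satisfies (C) with a single arc of length $1/N_k$. This proves the first two assertions.

Statement (a) follows by taking $s_n=e^{-n}$ and using Theorem 1. For (b), by Sarason's theorem [S], the operators in question are unitarily equivalent to the operators $\varphi(M_\theta)$, with $\theta=S_{\delta_1}$. If $\varphi(M_\theta)\ne0$, the kernel of $\Gamma_{\bar\theta\varphi}$ is generated by $S_{a\delta_1}$ for some $a\in(0,1]$. Now apply the first two assertions. ∎

*Corollary 2.* Let $E_r$ be the $r$-neighborhood of $E$. Since $|E_{2r}|\le C|E_r|$, condition (2) is equivalent to $\sum y_k|E_{1/N_k}|<\infty$. If it holds, divide $\mathbb T$ into $N_k$ equal arcs and keep those which meet $E$. This shows that any measure carried by $E$ satisfies (C).

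Conversely, let $\mu\ne0$ satisfy (C). The arcs of $\mathcal I_k$ shorter than $N_k^{-2}$ carry mass at most $C/N_k$, which is summable by the preceding proof. Let $F_k$ be the union of the closures of the other arcs, which are finite in number. By the Borel–Cantelli lemma, $\mu$ is carried by the union of the closed sets $\bigcap_{k\ge j}F_k$. Each such set $E$ satisfies
$$\sum_ky_k|E_{N_k^{-2}}|<\infty .$$
The hypothesis on $s$ gives $N_{k+a}\ge(N_k-1)^2$ for a fixed integer $a$ and all large $k$. So $E$ satisfies (2). ∎

*Corollary 3.* Suppose that $\Gamma_f$ satisfies (i). As $g$ runs over the polynomials, the functions $\bar z\,\overline{\Pi_-(fg)}$ are dense in $K_\theta$. By (3), they satisfy $\rho_n=O(s_n)$.

Conversely, take a countable dense family of such functions, and let $\theta_jH^2$ be the kernels of their Hankel operators. Then $\theta$ is the least common multiple of the $\theta_j$. Their singular measures are therefore of the form $h_j\mu$, with $\sup_jh_j=1$ $\mu$-almost everywhere. Each of these measures satisfies (ii), by Theorem 2. Restricting $\mu$ to the sets $\{h_j>1/2\}$ and using Lemma 1, we obtain (ii) for $\mu$. ∎

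## Appendix: proof of Lemma 3

It is enough to bound $\int\bar\theta F^5g\,dm$ by $C\varepsilon^2$ when $g=h_1h_2$, where $h_1,h_2$ are polynomials of norm one in $H^2$ and $h_1(0)=0$. Put
$$q=|\theta|^2+\varepsilon^2,\qquad\chi=\bar\theta/q .$$
The function $\chi$ is bounded, and its boundary value is $\bar\theta/(1+\varepsilon^2)$. A computation gives
$$\bar\partial\chi=\frac{\varepsilon^2\,\overline{\theta'}}{q^2},\qquad\partial\bar\partial\chi=-\frac{2\varepsilon^2|\theta'|^2\bar\theta}{q^3}.$$
Since $|F|\le\min(q^{1/2},1)$, it follows that
$$|\Delta(\chi F^5g)|\le C\varepsilon^2\big(|\theta'||F'||g|+|\theta'||g'|+|\theta'|^2|g|\big). \tag{15}$$

Let $\|\cdot\|_*$ be the norm of $L^2(\mathbb D,\log(1/|z|)\,dA)$. The Littlewood–Paley identity gives $\|h'\|_*\le C\|h\|_{H^2}$. Writing $\psi'h=(\psi h)'-\psi h'$, we also get $\|\psi'h\|_*\le C\|\psi\|_\infty\|h\|_{H^2}$ for $\psi\in H^\infty$. By the Cauchy–Schwarz inequality, the integral of (15) against $\log(1/|z|)\,dA$ is at most $C\varepsilon^2$.

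The function $\chi F^5g$ vanishes at $0$. By Green's formula, its mean over $\mathbb T$ is therefore at most $C\varepsilon^2$ in modulus. To justify the use of Green's formula, apply the argument to $\theta(rz)$ and $F(rz)$, and let $r\to1$. ∎
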